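# Flag spheres without twists are B-rigid

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a field. A *homology sphere* is a finite simplicial complex that is Gorenstein* over $k$. We write $n-1$ for its dimension, $K_J$ for the full subcomplex on $J$, and $\mathcal Z_K$ for the moment-angle complex. Complexes have no ghost vertices.

A homology sphere $K$ is *B-rigid* over $k$ if, for every simplicial complex $K'$ without cone vertices, an isomorphism of graded algebras $H^*(\mathcal Z_K;k)\cong H^*(\mathcal Z_{K'};k)$ implies $K\cong K'$. B-rigidity over $\mathbb Q$ implies the usual integral version.

### Previous results

In dimension two, B-rigidity is known for flag spheres without induced 4-cycles (Fan, Ma and Wang [FMW15]). It is also known for barycentric subdivisions of boundaries of 3-polytopes, and for some small examples including the associahedron (Erokhovets [E1, E2]). Amelotte and Briggs [AB] proved that B-rigidity is preserved by joins.

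The best general theorem I know for flag spheres of arbitrary dimension is the main theorem of [FMW24]. It assumes the *separable circuit condition* (SCC): for distinct vertices $a,b,c$ with $a,b$ nonadjacent, some induced cycle through $a$ and $b$ avoids $c$, and $c$ has no neighbour on one of its two open arcs. The conclusion is that $K$ is determined by the **bigraded** ring $H^*(\mathcal Z_K)$. A graded isomorphism suffices there if $K'$ is assumed to be flag.

For nonadjacent $a,b$, let $N_{ab}$ be their set of common neighbours. By [FMW24, §3], the SCC implies

> (NSC) $\widetilde H^{n-3}(K_J)=0$ for all nonadjacent $a,b$ and all $J\subseteq N_{ab}$.

The converse is conjectured there. Both conditions fail as soon as one vertex link is a suspension.

### New results

**Definition.** A flag homology sphere is *twist-free* if, for all nonadjacent $a,b$, deleting $\{a,b\}\cup N_{ab}$ from its graph leaves a connected or empty graph.

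Equivalently, the vanishing in (NSC) holds for the single set $J=N_{ab}$ (Lemma 1).

**Theorem A.** *Every twist-free flag homology sphere is B-rigid over $k$. So is every join of such spheres and flag polygons.*

This weakens the combinatorial hypothesis of [FMW24] and removes the bigrading, without assuming that $K'$ is flag or a sphere.

**Corollary B.** *The following are B-rigid.*

1. *All flag homology spheres satisfying the NSC, and hence all those satisfying the SCC.*
2. *The barycentric subdivision of any homology sphere, or of the boundary of any convex polytope.*
3. *The sphere dual to the graph associahedron of any connected graph. This includes associahedra, cyclohedra, stellohedra and permutohedra of all dimensions.*
4. *All flag 2-spheres in which every induced 4-cycle is a vertex link (the almost Pogorelov class).*

No sphere of positive dimension in (2) or (3) satisfies the SCC. Part (4) answers [FMW24, Problem 6.1]. A solution was announced there for a sequel which, to my knowledge, has not appeared.

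The hypothesis of Theorem A cannot be dropped. A flag sphere that is not twist-free admits a regluing, a version of Bosio's puzzle move [Bos], which preserves the homotopy type of $\mathcal Z_K$ and can change $K$ (Proposition 11). I do not classify the spheres that admit such moves.

Next let $M,M'$ be topological toric manifolds over spheres $K,K'$, for example quasitoric manifolds or smooth complete toric varieties. Let $x_v\in H^2$ be the class of the vertex $v$.

**Theorem C.** *Let $K$ be flag and twist-free with $n\ge3$, and let $h:H^*(M;\mathbb Z)\to H^*(M';\mathbb Z)$ be a graded ring isomorphism.*

1. *Then $K\cong K'$.*
2. *If also no vertex link of $K$ is a suspension, then $h(x_v)=\pm x_{\psi(v)}$ for an isomorphism $\psi:K\to K'$, and $M,M'$ are weakly equivariantly homeomorphic.*

Part (2) applies whenever $K$ satisfies the NSC. It was known for $n=3$ [BEMPP] and under the SCC [FMW24]. General toric manifolds are not cohomologically rigid [FGIL].

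**Method.** Conjugacy of maximal tori makes the multigradings coming from $K$ and $K'$ compatible. Bruns and Gubeladze use this device for monoid algebras [BG, Ch. 5]. We then recover the vertices as differences of multidegrees.

## 2. Preliminaries

We abbreviate $J\cup\{w\}$, $J\setminus\{w\}$ and $\{y,a\}$ to $J+w$, $J-w$ and $ya$. A vertex set is *connected* if it induces a nonempty connected graph. A *hole* is an induced cycle of length at least 4. Its *chords* are its nonadjacent pairs.

### Flag spheres

Let $K$ be a flag homology $(n-1)$-sphere on $V$. Let $L(\sigma)$ be the vertex set of the link of a face $\sigma$. Then $\operatorname{lk}\sigma=K_{L(\sigma)}$ is again a flag homology sphere. Put
$$A_y=V\setminus(L(y)+y).$$
Two vertices are *opposite* if they form the link of a face with $n-1$ vertices. If $ya$ is an edge and $\pi$ is a facet of $\operatorname{lk}(ya)$, then $L(\pi)$ is a hole through $ya$ disjoint from $L(ya)$. Vertices two steps apart on it are opposite.

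We use two standard facts. The first is Alexander duality, $\widetilde H^i(K_J)\cong\widetilde H_{n-2-i}(K_{V\setminus J})$. The second is that no proper subcomplex of $K$ has nonzero homology in degree $n-1$. Applied to links, it shows that $L(\sigma)\subseteq L(\tau)$ and $|\sigma|=|\tau|$ force $L(\sigma)=L(\tau)$.

**Lemma 1.**

(a) *$K_{A_y}$ is acyclic. Hence $L(\sigma)\cap A_y$ is connected whenever $y\in L(\sigma)$.*

(b) *For $w\in A_y$, we have $A_y=\{w\}$ if and only if $L(y)\subseteq L(w)$. In that case $K$ is the suspension of $\operatorname{lk}y$. If $|A_y|\ge2$, then $y$ has at least two opposite vertices.*

(c) *For nonadjacent $a,b$ and $N=N_{ab}$,*
$$\widetilde H_0(K_{V\setminus(N+a+b)})\cong\widetilde H^{n-3}(K_N)\cong\widetilde H_0(K_{A_a-b}).$$

*Proof.* (a) By duality, $K_{A_y+y}$ has the homology of $S^0$, and $y$ is isolated in it. For the second statement, apply the first in $\operatorname{lk}\sigma$.

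(b) If $A_y=\{w\}$, then $L(w)\subseteq L(y)$. Either inclusion between $L(w)$ and $L(y)$ forces equality. Then $w$ is isolated in $A_y$, so $A_y=\{w\}$. Finally, each facet of $\operatorname{lk}y$ lies in the link of a vertex opposite to $y$. If $w$ is the only such vertex, then $L(y)\subseteq L(w)$.

(c) The complex $K_{N+a+b}$ is the suspension of $K_N$, so duality gives the first isomorphism. Duality in $\operatorname{lk}b$ gives $\widetilde H^{n-3}(K_N)\cong\widetilde H_0(K_{L(b)\cap A_a})$. The last complex is the link of $b$ in the acyclic complex $K_{A_a}$. Mayer–Vietoris finishes the proof. ∎

### The cohomology ring

For the following facts see [BP, §§3.2, 3.4, 4.5, 4.6]. For any complex $K$, the ring $R=H^*(\mathcal Z_K;k)$ is the cohomology of $\Lambda[u_v:v\in V]\otimes k[K]$ with differential $u_v\mapsto x_v$. It decomposes as
$$R=\bigoplus_{J\subseteq V,\ i\ge0}R^i_J,\qquad R^i_J\cong\widetilde H^{i-1}(K_J).$$
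The summand $R^i_J$ has degree $|J|+i$ and *multidegree* $J$. The monomial $x_\sigma u_{J\setminus\sigma}$ corresponds, up to sign, to the cochain $\sigma^*$ on $K_J$. Products add the indices $i$ and the multidegrees, and they vanish when the multidegrees overlap.

If $K$ is a homology sphere, the pairing $R^i_J\times R^{n-i}_{V\setminus J}\to R^n_V\cong k$ is perfect (Poincaré duality). The same holds in the subalgebra $\bigoplus_{J\subseteq S}R_J$ whenever $K_S$ is a homology sphere. For flag $K$, we write $s_\sigma$ for a top class of the subalgebra belonging to $S=L(\sigma)$.

For nonempty $W\subseteq A_y$, put $(y|W)=[x_yu_W]$. If $W$ is connected, this class spans $R^1_{W+y}$. If $ya$ is an edge and $W\subseteq A_y$, $P\subseteq A_a$ are disjoint, then
$$(y|W)(a|P)=\pm[x_yx_au_{W\cup P}].\tag{1}$$
This is the class of the cochain $(ya)^*$. So **it is nonzero if the edge $ya$ lies on a cycle inside $W\cup P\cup\{y,a\}$.**

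The operator $\partial/\partial u_w$ induces an odd derivation $\iota_w$ of $R$. Up to sign, it is the restriction $R^i_{J+w}\to R^i_J$ for $w\notin J$, and it kills $R_J$. If the multidegrees of $\alpha$ and $\beta$ both contain $w$, then $\alpha\beta=0$, so
$$(\iota_w\alpha)\,\beta=\pm\,\alpha\,(\iota_w\beta).\tag{2}$$
A form of this identity appears in [FMW24, §2.5].

## 3. Two multigradings

Let $K$ be a flag homology sphere, and let $K'$ be a complex on $V'$ without cone vertices. Let $\Theta:R\to R'=H^*(\mathcal Z_{K'};k)$ be a graded isomorphism. After extending scalars, we may assume that $k$ is algebraically closed. Let $G$ be the linear algebraic group of graded automorphisms of $R$, with identity component $G^0$.

**Lemma 2.** *There is $g\in G^0$ such that, after identifying $R$ with $R'$ by $\Theta g$,*
$$R=\bigoplus_{i,J,J'}R^i_J\cap R'_{J'}.$$
*If $\Theta$ preserves the bigrading $(i,|J|)$, the same holds with $G$ the group of bigraded automorphisms.*

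*Proof.* The multigradings define actions of $(k^\times)^V$ and, through $\Theta$, of $(k^\times)^{V'}$ on $R$. Their images are tori $T,T'\subseteq G^0$. All maximal tori of $G^0$ are conjugate [Bor, §11.3]. So some $g^{-1}T'g$ commutes with $T$. Decompose each graded piece of $R$ into simultaneous weight spaces. ∎

Fix this identification. A nonzero element of one of these summands is called *pure*. Its $K'$-multidegree is written $d(\cdot)$. We identify subsets of $V'$ with $0/1$ vectors in $\mathbb Z^{V'}$. The function $d$ is additive on nonzero products of pure elements. A generator of a one-dimensional $R^i_J$ or $R'_{J'}$ is automatically pure.

For any complex, the degree 3 part of the ring is a sum of lines, one for each missing edge. Hence $d$ induces a bijection
$$\varphi:\{\text{missing edges of }K\}\to\{\text{missing edges of }K'\}.$$
A pure element of degree 4 has $|d|=3$.

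The next lemma includes the version of the join theorem of [AB] that we need.

**Lemma 3.** *The top class of $R$ has $d=V'$. If $K$ is a join of two B-rigid homology spheres, then $K'\cong K$.*

*Proof.* For a minimal nonface $\tau$ of $K'$, the space $R'_\tau$ is spanned by one pure class $c_\tau$. By Poincaré duality, $c_\tau$ times some pure class is the top class. Every vertex of $K'$ lies in some $\tau$, which proves the first claim.

Let $K=K_1*K_2$, so that $R=R_1\otimes R_2$. Let $V'_j$ be the value of $d$ on the top class of $R_j$. Then $V'=V'_1\sqcup V'_2$. By duality in $R_j$, every pure element of $R_j$ has $d\subseteq V'_j$.

The class $c_\tau$ is not a sum of products of classes of positive degree, because proper subsets of $\tau$ are faces. Being pure, it therefore lies in $R_1$ or $R_2$. Thus each $\tau$ lies in $V_1'$ or $V'_2$, and $K'=K'_{V'_1}*K'_{V'_2}$. The ring of $K'_{V'_j}$ contains $R_j$, and a dimension count gives equality. Now apply the rigidity of $K_j$. ∎

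The following count is adapted from [FMW24, Appendix B].

**Lemma 4.** *For each hole $C$ of $K$, there is a hole $C'$ of $K'$ of the same length whose chords are the $\varphi$-images of the chords of $C$. Its vertex set is $d(\gamma)$, where $\gamma$ spans $R^2_C$.*

*Proof.* Let $l=|C|$ and $J'=d(\gamma)$. For each of the $l(l-3)/2$ chords $\omega$, duality writes $\gamma$ as the class of $\omega$ times a pure class of positive degree. Hence $\varphi(\omega)\subseteq J'$, and $\gamma\in\widetilde H^{i-1}(K'_{J'})$ with $i\ge2$ and $|J'|=l+2-i$.

If $|J'|<l$, then $K'_{J'}$ has at most $\binom{l-1}2-\frac{l(l-3)}2=1$ edge, which is impossible. So $|J'|=l$ and $i=2$.

Choose a simple cycle $C'$ in $K'_{J'}$ on which $\gamma$ is nonzero. For $v\in\varphi(\omega)$, the factorization above represents $\gamma$ by a cochain supported on edges containing $v$. Hence $C'$ passes through $v$. So $C'$ has at most $l$ vertices and contains the $l(l-3)/2$ nonadjacent pairs $\varphi(\omega)$. It is therefore a hole of length $l$ with exactly these chords. ∎

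## 4. Proof of Theorem A

Lemmas 3 and 4 settle the cases $n=1,2$ and the statement about joins. Join factors of a twist-free sphere are twist-free by Lemma 1(c), since the sets $A_y$ are unchanged. By induction on $n$ we may therefore assume:

> $K$ is twist-free, $n\ge3$, and neither $S^0$ nor a pentagon is a join factor of $K$.

By Lemma 1, $|A_y|\ge2$ and $A_y-w$ is connected for all $y$ and all $w\in A_y$. Call $y$ *small* if $|A_y|=2$, and *large* otherwise.

### 4.1. Large and small vertices

**Lemma 5.**

(a) *If $w$ is large and $ya$ is an edge in $A_w$, then $L(ya)\cap A_w\neq\emptyset$.*

(b) *Let $w$ be small, so that $A_w=ya$ is an edge. Put $L=L(ya)$, $M_y=L(a)\cap A_y$ and $M_a=L(y)\cap A_a$. Then*
$$L(w)=L\sqcup M_y\sqcup M_a,\qquad A_y=M_y+w,\qquad A_a=M_a+w.$$
*If $M_y$ is a single vertex, that vertex is adjacent to all of $L$. Otherwise all vertices of $M_y$ are large. The same holds for $M_a$. At least one of $y,a$ is large.*

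(c) *Every large vertex has at least two large opposite vertices.*

*Proof.* (a) The graph on $A_w$ is 2-connected, so $ya$ lies on a cycle in it. Since $K_{A_w}$ is acyclic, this cycle bounds. Hence $ya$ lies in a triangle of $K_{A_w}$.

(b) By Lemma 1(a), every neighbour of $w$ has a neighbour in $A_w$. This gives the displayed equalities. The sets $M_y$ and $M_a$ are connected, and their union is disconnected by duality in $\operatorname{lk}w$. So no edge joins them.

Apply Lemma 1(b) to $y$ in $\operatorname{lk}a$. If $M_y=\{m\}$, then $L\subseteq L(m)$. Otherwise every $m\in M_y$ has a non-neighbour in $L$. As $A_m$ also contains $M_a+y$, such an $m$ is large.

If $y$ and $a$ were both small, then $V\setminus L$ would be a pentagon joined to $K_L$. We have excluded this.

(c) Let $y$ be large. It has at least two opposite vertices. Suppose that one of them, $w$, is small. Then (b) applies with $|M_y|\ge2$. In $\operatorname{lk}a$, the vertex $y$ has two opposite vertices. They are also opposite to $y$ in $K$, and they are large because they lie in $M_y$. ∎

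### 4.2. The weight of a vertex

For $w\in A_y$, define
$$\delta_y(w)=d(y|A_y)-d(y|A_y-w)\in\mathbb Z^{V'}.$$
For $w\notin J$, a *lift* of $\xi\in R^i_J$ is an element $\tilde\xi\in R^i_{J+w}$ with $\iota_w\tilde\xi=\xi$. If $\xi\ne0$ spans $R^i_J$ and has a lift, then it has a pure lift, because pure elements span $R^i_{J+w}$.

**Lemma 6.** *Let $w\in A_y$ and $J\subseteq L(y)$. If $\xi\in R_J$ is pure and has a pure lift $\tilde\xi$, then $d(\tilde\xi)=d(\xi)+\delta_y(w)$.*

*Proof.* By (2), $\xi\cdot(y|A_y)=\pm\tilde\xi\cdot(y|A_y-w)$. The left side is nonzero: $\xi$ divides $s_y$ by duality in $\operatorname{lk}y$, and $s_y\cdot(y|A_y)\ne0$ by duality in $K$. Apply $d$. ∎

A *unit vector* will mean a standard basis vector.

**Lemma 7.** *The vector $\delta(w)=\delta_y(w)$ does not depend on $y\in A_w$, and its coordinates sum to 1. If $w$ is large, $\delta(w)$ is a unit vector.*

*Proof.* Since $A_w$ is connected, it suffices to consider an edge $ya$ in $A_w$. Choose $b\in L(y)\cap A_a$. The degree 3 class $(a|b)$ has the degree 4 lift $\pm(a|\{b,w\})$. So Lemma 6 shows that $\delta_y(w)$ has coordinate sum $3-2=1$.

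Suppose $w$ is small. Then $A_y\cap A_a=\{w\}$, and (1) gives
$$(y|A_y)(a|A_a-w)=\pm(y|A_y-w)(a|A_a).$$
This is nonzero, because its multidegree $V\setminus L(ya)$ contains a hole through $ya$. Hence $\delta_y(w)=\delta_a(w)$.

Suppose $w$ is large. Put
$$\xi=s_{ya},\qquad \eta=(a\,|\,L(y)\cap A_a).\tag{3}$$
By Lemma 5(a), some facet $\rho$ of $\operatorname{lk}(ya)$ meets $A_w$. The cochain $\rho^*$ represents a nonzero multiple of $\xi$, and it remains a cocycle on $K_{L(ya)+w}$. So $\xi$ has a pure lift. Applying Lemma 6 at both $y$ and $a$ gives $\delta_y(w)=\delta_a(w)$.

The class $\eta$ also has a pure lift, since $w\in A_a$. Hence both $d(\xi)+\delta(w)$ and $d(\eta)+\delta(w)$ are nonnegative. Duality in $\operatorname{lk}y$ gives $\xi\eta\ne0$, so $d(\xi)$ and $d(\eta)$ have disjoint supports. Thus $\delta(w)\ge0$, and $\delta(w)$ is a unit vector. ∎

Write $\delta(W)=\sum_{w\in W}\delta(w)$, and put $\mu(y)=d(y|A_y)-\delta(A_y)$.

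**Lemma 8.** *The formula $d(y|W)=\mu(y)+\delta(W)$ holds in each of the following cases.*

(a) *$W\subseteq A_y$ is connected and contains $L(a)\cap A_y$ for some neighbour $a$ of $y$.*

(b) *$W=L(\sigma)\cap A_y$ for a face $\sigma$ with $y\in L(\sigma)$.*

*Proof.* (a) We use downward induction on $W$, starting from $W=A_y$. Choose $c\in A_y\setminus W$ with a neighbour in $W$. Then $c\in A_y\cap A_a$. We must show that $d(y|W+c)=d(y|W)+\delta(c)$.

If $c$ is small, then $W=A_y-c$ by Lemma 5(b), and this is the definition of $\delta(c)$.

If $c$ is large, choose $b\in L(ya)\cap A_c$ and $b_1\in L(ya)\cap A_b$. The class $\omega=(b|b_1)$ has a pure lift $\tilde\omega$ of multidegree $\{b,b_1,c\}$. Lemma 6 gives $d(\tilde\omega)=d(\omega)+\delta(c)$. By (2),
$$\omega\cdot(y|W+c)=\pm\,\tilde\omega\cdot(y|W).$$
By Lemma 1(a), both $b$ and $b_1$ have neighbours in $L(a)\cap A_y\subseteq W$. So there is a cycle running from $y$ to $b$, through $W$ to $b_1$, and back to $y$. The left side is therefore nonzero by (1). Apply $d$.

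(b) We use induction on $|\sigma|$. The case $\sigma=\emptyset$ is the definition of $\mu$. Write $\sigma=\tau+a$ with $a\notin\tau$, and put
$$X=L(\tau)\cap A_y\cap A_a,\qquad P=L(y)\cap A_a.$$
Then $W\sqcup X=L(\tau)\cap A_y$. The set $P\sqcup X$ is the union of the connected sets $P$ and $L(\tau)\cap A_a$. These meet in $L(\tau+y)\cap A_a\neq\emptyset$, so $P\sqcup X$ is connected. By (1),
$$(y|W\cup X)(a|P)=\pm(y|W)(a|P\cup X).$$
This is nonzero, because its multidegree contains the hole $L(\pi)$ for any facet $\pi\supseteq\tau$ of $\operatorname{lk}(ya)$.

Part (a) gives $d(a|P\cup X)-d(a|P)=\delta(X)$. Hence $d(y|W\cup X)-d(y|W)=\delta(X)$. The inductive hypothesis for $\tau$ finishes the proof. ∎

**Lemma 9.** *We have $\varphi(yw)=\delta(y)+\delta(w)$ for every opposite pair $yw$. Moreover $\delta(V)=(1,\dots,1)$.*

*Proof.* For an opposite pair, Lemma 8(b) gives
$$\varphi(yw)=\mu(y)+\delta(w)=\mu(w)+\delta(y).\tag{4}$$
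We show that $\mu=\delta$.

Let $y$ be large, with distinct large opposite vertices $w_1,w_2$. Since $\varphi$ is injective, $\delta(w_1)$ and $\delta(w_2)$ are distinct unit vectors. Both vectors $\mu(y)+\delta(w_j)$ are nonnegative, so $\mu(y)\ge0$. Its coordinates sum to 1. Thus $\mu$ takes every large vertex to a unit vector.

For $w=w_j$, all four summands in (4) are now unit vectors. If $\mu(y)\ne\delta(y)$, then $\delta(w_1)=\delta(y)=\delta(w_2)$, a contradiction. So $\mu=\delta$ on large vertices.

A small vertex is opposite to both of its non-neighbours, and one of these is large. So (4) gives $\mu=\delta$ on small vertices too.

Finally, let $F=\{y_1,\dots,y_n\}$ be a facet, and put $W_j=L(\{y_1,\dots,y_{j-1}\})\cap A_{y_j}$. These sets partition $V\setminus F$. Hence $\prod_j(y_j|W_j)=\pm[x_Fu_{V\setminus F}]$ is a top class. Lemmas 3 and 8(b) give $\delta(V)=(1,\dots,1)$. ∎

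### 4.3. The vertex bijection

Say that a bijection from the missing edges of $K$ to those of $K'$ *preserves holes* if it takes the chord set of every hole to the chord set of a hole.

**Lemma 10.** *There are a bijection $\psi:V\to V'$ and a hole-preserving bijection $\bar\varphi$ of missing edges such that $\bar\varphi(\omega)=\psi(\omega)$ for every opposite pair $\omega$. For large $v$, the vector $\delta(v)$ is the unit vector at $\psi(v)$.*

*Proof.* If all vertices are large, Lemmas 4, 7 and 9 give the result with $\bar\varphi=\varphi$.

In general, let $w$ be small with $A_w=ya$. If $y$ and $a$ are both large, then $\delta(w)+\delta(y)$ and $\delta(w)+\delta(a)$ are distinct nonnegative vectors. So $\delta(w)$ is a unit vector.

Otherwise, say $y$ is small, with $A_y=wm$. Then $a$ and $m$ are large by Lemma 5(b). Call $w,y$ *twins*. Distinct twin pairs are disjoint. Twins are opposite, so $\delta(w)+\delta(y)=\varphi(wy)$.

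By Lemma 9, the singletons $\delta(v)$ for non-twins and the pairs $\varphi(wy)$ for twins partition $V'$. Define $\psi$ by $\delta$ on non-twins. It remains to choose a bijection $\{w,y\}\to\varphi(wy)$ for each twin pair.

Use the notation of Lemma 5(b), and let $C=L(\pi)$ for a facet $\pi$ of $\operatorname{lk}(ya)$. This hole contains $w,y,a$. As $w$ is small, it is a pentagon $(w,m,a,y,m_1)$ with $m_1\in M_a$. The vertex $m_1$ is large because $|M_a|\ge2$.

All chords of $C$ are opposite pairs. So the pentagon $C'$ has chords $\psi(m_1a)$, $\psi(m_1m)$ and $\varphi(wy)$. We can therefore choose $\psi(w),\psi(y)\in\varphi(wy)$ so that $\psi$ maps $C$ isomorphically onto $C'$. Then
$$\varphi(wy)=\psi(wy),\qquad\{\varphi(wa),\varphi(ym)\}=\{\psi(wa),\psi(ym)\}.$$
The only missing edges meeting $\{w,y\}$ are $wy$, $wa$ and $ym$. Define $\bar\varphi$ by interchanging the values of $\varphi$ on $wa$ and $ym$ for each twin pair where this is needed.

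It remains to check that the transposition $wa\leftrightarrow ym$ permutes the chord sets of holes of $K$. A hole with one of these chords has length 4 or 5. If it has length 5, it has both chords.

We have $N_{wa}=L+m$, with $m$ adjacent to all of $L$. So the 4-holes with chord $wa$ are exactly those whose other chord is a missing edge in $L$. Since $L\subseteq L(wm)$, we have $L(wm)=L$. By symmetry, the same description holds for the 4-holes with chord $ym$. ∎

### 4.4. End of the proof

We claim that $\psi$ takes edges to edges. Suppose instead that $ya$ is an edge of $K$ and $\psi(ya)=\bar\varphi(pq)$ for a missing edge $pq$. Then $pq$ is not an opposite pair.

Let $\pi$ be any facet of $\operatorname{lk}(ya)$. Every vertex of the hole $L(\pi)$ lies on a chord that is an opposite pair. So the corresponding hole of $K'$ contains $\psi(y)$ and $\psi(a)$, and has $\psi(ya)$ as a chord. Hence $pq$ is a chord of $L(\pi)$. As this holds for every $\pi$,
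$$L(ya)\subseteq L(p)\cap L(q).\tag{5}$$

Fix one such hole $C$. Since $p$ and $q$ are not opposite, they are at distance at least 3 along $C$. Thus $|C|\ge6$, and all vertices of $C$ are large.

By (5) and Lemma 5(a), neither $A_p$ nor $A_q$ contains the edge $ya$. So, after possibly swapping $p$ and $q$, the vertices $p,y,a,q$ are consecutive on $C$. Now (5) gives $L(ya)\subseteq L(py)$, and hence
$$L(py)=L(ya)\subseteq L(q).$$
But $py$ is an edge in $A_q$. This contradicts Lemma 5(a) and proves the claim.

The complexes $K$ and $K'$ have equally many vertices and equally many missing edges. So $\psi$ is an isomorphism of their graphs. Since $K$ is flag, $\psi^{-1}$ embeds $K'$ in $K$.

The top class has degree $|V|+n$ and $K'$-multidegree $V'$. Hence $\widetilde H^{n-1}(K')\ne0$, and the embedding is onto. This proves Theorem A. ∎

## 5. Examples and twists

**Proof of Corollary B.** All these spheres are flag, and we may assume $n\ge3$. By Lemma 1(c), it suffices to show that $\widetilde H^{n-3}(K_{N_{ab}})=0$ for all nonadjacent $a,b$. This holds, in particular, when $K_{N_{ab}}$ is empty or a cone.

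(1) This is immediate.

(2) Nonadjacent vertices are incomparable faces $a,b$. Their common neighbours are the nonempty proper faces that lie below both or above both. If some lie below both, then $a\cap b$ is a cone vertex. If some lie above both, the smallest of these is a cone vertex.

(3) By [CD], the vertices are the *tubes*, that is, the proper connected sets of nodes of the graph. Two tubes are adjacent when they are nested or *distant*, meaning disjoint with no edge between them.

Let $a,b$ be nonadjacent tubes. Then $a\cup b$ is connected. A common neighbour either contains both, or is distant from both, or lies in one of the three sets
$$a\cap b,\qquad\{i\in a: i\text{ is distant from }b\},\qquad\{i\in b: i\text{ is distant from }a\}.$$
If $a\cup b$ is a tube, it is a cone vertex. Otherwise only the last possibility occurs. The three sets are pairwise distant, so any connected component of one of them is a cone vertex. If all three are empty, so is $N_{ab}$.

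(4) Suppose that $l,l'$ lie in different components of $K_{N_{ab}}$. Then $(a,l,b,l')$ is a hole, and hence the link of a vertex. That vertex lies in $N_{ab}$ and is adjacent to both $l$ and $l'$, a contradiction. ∎

In (2) and (3), the vertex given by an edge $\{i,j\}$ has a link that is a suspension with poles $\{i\},\{j\}$. So these spheres violate the NSC and the SCC.

Now suppose that $K$ is not twist-free. Choose nonadjacent $a,b$ and a partition
$$V\setminus(N_{ab}+a+b)=V_+\sqcup V_-$$
into nonempty sets with no edges between them. The *twist* $K^\tau$ is the flag complex obtained by interchanging $a$ and $b$ in all edges to $V_+$. This is a version of the puzzle move of [Bos].

**Proposition 11.** *The spaces $\mathcal Z_K$ and $\mathcal Z_{K^\tau}$ are homotopy equivalent. If $a$ and $b$ have different numbers of neighbours in $V_+$, and also in $V_-$, then $K^\tau\not\cong K$.*

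*Proof.* The space $\mathcal Z_K$ is the union of the subcomplexes $\mathcal Z_{K_{V\setminus V_-}}\times(S^1)^{V_-}$ and $\mathcal Z_{K_{V\setminus V_+}}\times(S^1)^{V_+}$. Their intersection is
$$S^3\times\mathcal Z_{K_{N_{ab}}}\times(S^1)^{V_+\cup V_-}.$$
The space $\mathcal Z_{K^\tau}$ is obtained by regluing them by the coordinate swap of $S^3\subset\mathbb C^2$. This map is homotopic to the identity because $U(2)$ is connected.

Under the stated condition, the twist changes the unordered pair $\{\deg a,\deg b\}$. It changes no other vertex degree. ∎

For an example, take the barycentric subdivision of the boundary of a square pyramid. Delete the barycentre of an edge $ab$ joining the apex to the base, and double the resulting disc. In this flag 2-sphere, $a$ has five neighbours in each of $V_\pm$, and $b$ has three. Joins with flag spheres give examples in all higher dimensions.

## 6. Proof of Theorem C

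We use the following facts from [FMW24, §2.6].

- We have $H^*(M;\mathbb Z)=\mathbb Z[K]/(\ell_1,\dots,\ell_n)$, where the $\ell_j$ are the rows of the characteristic matrix and form a regular sequence.
- Each facet monomial generates $H^{2n}(M;\mathbb Z)$.
- Characteristic matrices that differ by a simplicial isomorphism, column signs and an element of $GL_n(\mathbb Z)$ give weakly equivariantly homeomorphic manifolds.

Take $k=\mathbb C$ and $H=H^*(M;\mathbb C)$. Because the sequence $\ell_j$ is regular, the natural map
$$\Lambda[u_v]\otimes\mathbb C[K]\to\Lambda(H^2)\otimes H$$
of Koszul algebras is a quasi-isomorphism. So, as in [CPS], $h$ induces a bigraded isomorphism $\Theta:R\to R'$. Theorem A now gives (1).

For (2), Lemma 1(b), applied in vertex links, gives
$$|L(p)\cap A_y|\ge2\quad\text{for every edge }py.\tag{6}$$
If $|A_y|\le2$, then (6) forces $|A_y|=2$ and $L(y)\subseteq L(w)$ for each $w\in A_y$. This contradicts Lemma 1(b). So all vertices are large, and §4 applies directly.

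Use Lemma 2 with $G$ the group of bigraded automorphisms, and let $\psi$ be the resulting isomorphism. Transport the derivations of $R'$ to $R$ by $\Theta g$, and call them $\iota'_{v'}$.

Contraction with a linear form $\lambda$ on $H^2$ corresponds to the derivation $\sum_v\lambda(x_v)\iota_v$ of $R$, and likewise for $M'$. Hence, for every linear form $\lambda$ on $H^2(M';\mathbb C)$,
$$\sum_v\lambda(hx_v)\,\iota_v=g\Big(\sum_{v'}\lambda(x_{v'})\,\iota'_{v'}\Big)g^{-1}.\tag{7}$$

**A functional on derivations.** Fix $w$. For $y\in A_w$, the space $R^{n-1}_{L(y)+w}$ is dual to the line spanned by $(y|A_y-w)$, so it is a line. Choose an edge $ya$ in $A_w$, and take $\xi,\eta$ as in (3), with pure lifts $\tilde\xi,\tilde\eta$. By (2), this line is spanned by
$$z_y=\tilde\xi\eta=\pm\xi\tilde\eta,\qquad\text{where }\iota_wz_y=\xi\eta\ne0.$$

For an odd derivation $\partial$ of degree $-1$, let $\partial_w$ be its component of $K$-multidegree $-e_w$. Define the scalar $f_w(\partial)$ by
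$$\partial_wz_y=f_w(\partial)\,\iota_wz_y.$$
Since $\partial_w\eta=0$, this is equivalent to $\partial_w\tilde\xi=f_w(\partial)\,\xi$. The latter condition is symmetric in $y$ and $a$. As $A_w$ is connected, $f_w$ does not depend on $y$.

Clearly $f_w(\iota_v)$ equals $1$ for $v=w$ and $0$ otherwise. By Lemma 6, $f_w(\iota'_{v'})=0$ unless $v'=\psi(w)$.

**Claim.** *The line $\mathbb Cf_w$ is stable under conjugation by $G^0$.*

*Proof.* In characteristic zero it suffices to check this for the Lie algebra of $G$. That algebra is spanned by derivations $D$ of degree 0 and of $K$-multidegree $\gamma$, where the coordinates of $\gamma$ sum to 0.

If $\gamma=0$, then $D$ acts by scalars on $z_y$ and on $\iota_wz_y$. So $f_w([D,\cdot])$ is a multiple of $f_w$.

Let $\gamma\ne0$, and let $\partial$ be an odd derivation of degree $-1$ and multidegree $-e_w-\gamma$. We may assume that $D$ and $\partial$ are nonzero. We find $y\in A_w$ such that both kill $z_y$, which gives $f_w([D,\partial])=0$.

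Multidegrees of nonzero operators have entries in $\{0,\pm1\}$. So one of $D,\partial$, call it $E_1$, has multidegree $\beta$ with $\beta_w=0$. The other, $E_2$, has multidegree $-e_w-\beta$. Note that $\beta\ne0$. Also, every vertex $p\neq w$ has a neighbour in $A_w$, by Lemma 1(a).

*Case 1: $\beta_p>0$ for some $p$.* Choose $y\in A_w$ adjacent to $p$. Then $E_1z_y=0$, since the multidegree of $z_y$ already contains $p$. The derivation $E_2$ kills every class whose multidegree misses $w$ or misses $p$. The multidegree of one of $\xi,\eta$ misses $p$. So $E_2$ kills both factors of $\tilde\xi\eta$ or both factors of $\xi\tilde\eta$. Thus $E_2z_y=0$.

*Case 2: $\beta\le0$.* Comparing coordinate sums gives $E_1=\partial$ and $\beta=-e_p$ for some $p$. Choose $y\in A_w$ adjacent to $p$. Then $E_2z_y=0$, since $E_2$ raises the coordinate $p$. Also $E_1z_y\in R^{n-1}_{L(y)+w-p}$. This space is dual to $\widetilde H^0$ of the full subcomplex on $\{y,p\}\cup(A_y-w)$, which is connected by (6). So $E_1z_y=0$. ∎

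Apply $f_w$ to (7). By the claim, $\lambda(hx_w)=c_w\,\lambda(x_{\psi(w)})$ for a constant $c_w$ independent of $\lambda$. Thus $h(x_w)=c_wx_{\psi(w)}$.

Both $h(x_w)$ and $x_{\psi(w)}$ divide a generator of $H^{2n}(M';\mathbb Z)$, so they are primitive. Hence $c_w=\pm1$.

The linear relations among the classes $x_v$ form the row lattice of the characteristic matrix. The two matrices therefore differ by $\psi$, column signs and an element of $GL_n(\mathbb Z)$. This proves Theorem C. ∎
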